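\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\title[Extrapolation without error expansions]{Extrapolation without error expansions:\\ from any weak order to infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\providecommand{\N}{\mathbf{N}}
\providecommand{\R}{\mathbf{R}}
\providecommand{\E}{\mathbf{E}}
\providecommand{\X}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\begin{abstract}
Suppose that a one-step scheme converges to a regularizing semigroup in operator norm (for Markov kernels, in total variation) with some order $\alpha>0$, uniformly on the unit time interval. We construct a universal linear formula which applies the scheme $N$ times, with varying step sizes, and has error $O(\exp(-cN^{\gamma}))$. No error expansion is assumed. For analytic semigroups and $\alpha>1/2$ we obtain $\gamma=1/3$, and we prove that this exponent is optimal. The results apply to the Euler scheme with H\"older coefficients, to discretely monitored barriers in Lipschitz domains, and, in $L^2$, to the Ninomiya-Victoir scheme with Lipschitz divergence-free elliptic vector fields.
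\end{abstract}
\maketitle

\section{Introduction}

Let $\X$ be a Banach space, let $\{P_t\}_{t\ge0}$ be a semigroup of linear contractions on $\X$, and let $\{Q_h\}_{h>0}$ be a family of linear contractions, which we call the \emph{scheme}. In the main example $\X$ consists of the bounded Borel functions on $\R^D$, $P_tf(x)=\E[f(X(t,x))]$ is the semigroup of a diffusion
\begin{equation}\label{sde}
dX=V_0(X)\,dt+\sum_{i=1}^d V_i(X)\circ dB^i ,
\end{equation}
and $Q_h$ is one step of the Euler scheme or of the Ninomiya-Victoir scheme \cite{NV}. We use the latter in the form
\begin{equation}\label{nv}
Q_h=\tfrac12\big(P^{(0)}_h\cdots P^{(d)}_h+P^{(d)}_h\cdots P^{(0)}_h\big),
\end{equation}
where $P^{(i)}$ is the semigroup of \eqref{sde} with all vector fields but $V_i$ removed. We normalize the time horizon to $1$. To extrapolate the scheme means to approximate $P_1$ by an expression of the following kind.

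\begin{defi}[formula of cost $N$]
A \emph{formula of cost $N$} consists of step sizes $h_1,\dots,h_N>0$ and real numbers $a_{ki}$, $b_k$. Given a scheme, it defines the operator $F$ by
\begin{equation}\label{formula}
v_0=f,\qquad v_k=Q_{h_k}\sum_{i<k}a_{ki}v_i\quad(1\le k\le N),\qquad Ff=\sum_{k=0}^N b_kv_k .
\end{equation}
\end{defi}

Thus $F$ is a linear combination of products of at most $N$ steps of the scheme, and $N$ applications of the scheme evaluate the whole combination.

Building on work of Fujiwara \cite{Fu}, Oshima, Teichmann and Velu\v{s}\v{c}ek \cite{OTV} extrapolate \eqref{nv} to error $O(N^{-2m})$ for every $m$, when the vector fields and the test function are of class $C_b^\infty$. For the Euler scheme this principle goes back to Talay and Tubaro \cite{TT}, and for measurable test functions to Bally and Talay \cite{BT}. Alfonsi and Bally \cite{AB} reach every order by means of random grids, for any scheme which is consistent on a scale of spaces of smooth functions, and Rey \cite{Rey} extends this to total variation. Koudjinan \cite{Ko} obtains super-algebraic rates for one-dimensional models with analytic coefficients and data.

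In all these results each further order uses further derivatives of the coefficients. For rough problems the classical rates are low. They are $\varrho/2$ for the Euler scheme with $\varrho$-H\"older coefficients \cite{MP,KM}, $1/2$ for discretely monitored barriers \cite{Go}, and $1$ for the Trotter formula with a self-adjoint operator sum \cite{ITTZ}. For rough coefficients or boundaries there is in general no expansion whose terms could be cancelled. The parametrix method \cite{BK} removes the bias in some of these cases, but it uses weights built from the coefficients of the equation.

We show that a rate is all that is needed from the scheme. We assume, for some $0<\alpha<1$, $\beta\ge1$ and $C_0$,
\begin{align}
&\|Q_h^n-P_{nh}\|\le C_0\,n^{-\alpha}\qquad\text{whenever }nh\le1, \tag{H$_\alpha$}\\
&t\mapsto P_t\text{ is norm differentiable for $t>0$, and }\|P_t'\|\le C_0\,t^{-\beta}\text{ for }t\le1. \tag{D$_\beta$}
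\end{align}
The second condition does not involve the scheme. It holds with $\beta=1$ for every analytic semigroup. Strong continuity at $t=0$ is not required. Our main results are Theorems \ref{theo:general}, \ref{theo:sharp} and \ref{theo:lower}, which say the following.

\begin{enumerate}
\item Under (H$_\alpha$) and (D$_\beta$) there are formulas $F_N$ of cost $N$, depending only on $\alpha,\beta,C_0$, with
\[
\|F_N-P_1\|\le C\exp(-cN^{\gamma}),\qquad 1/\gamma=2\beta+14/\alpha .
\]
\item If $\alpha>1/2$ and $\beta=1$, then one can take $\gamma=1/3$.
\item There is a Markov chain with $\beta=1$ and a scheme of order one for which every formula of cost $N$ has error at least $\exp(-CN^{1/3})$.
\end{enumerate}

So $\Theta(\log^3(1/\varepsilon))$ steps are necessary and sufficient for accuracy $\varepsilon$ when $\alpha>1/2$ and $\beta=1$. We do not know the best exponent in the other cases. Our formulas act on functions, as splitting methods for partial differential equations do. They are not Monte Carlo estimators, because their weights are large. We prove that large weights are unavoidable in this generality, and that for $\beta=1$ it nevertheless suffices to perform each step with $O(\log(1/\varepsilon))$ correct digits.

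The idea is to use one very small step only to compute residuals of a resolvent equation, and larger steps to precondition that equation. This is the multigrid principle \cite{Ha}, with the time step in the role of the mesh. Precision amplification by Richardson iteration and recursion over shifted systems are also used for random walks on graphs \cite{AKM,CKP}. The main point here is that (H$_\alpha$) alone makes such an iteration converge, in any Banach space and for arbitrarily small $\alpha$.

Section 2 collects the facts on resolvents, and Section 3 reduces the problem to one resolvent. Section 4 contains the two constructions and the examples. The lower bounds are proved in Section 5, and Section 6 deals with implementation. The appendix verifies the hypothesis for the Ninomiya-Victoir scheme. Throughout, $c,C>0$ depend only on the constants in the hypotheses.

\section{Prerequisites on resolvents and their relation to weak approximation}

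Linear combinations and products of formulas are formulas, and the costs add. The identity has cost $0$. By Horner's rule, a polynomial of degree $n$ in a formula of cost $N$ has cost $nN$.

For $h,\lambda>0$ define
\begin{equation}\label{neumann}
G_h=\frac{I-Q_h}{h},\qquad R_h(\lambda)=(\lambda+G_h)^{-1}=h\sum_{k\ge0}(1+\lambda h)^{-k-1}Q_h^k .
\end{equation}
Then $\|\lambda R_h(\lambda)\|\le1$ and $\|G_hR_h(\lambda)\|\le2$. We write $\bar G_h$ and $\bar R_h$ for the same objects with $P_h$ in place of $Q_h$. Under (D$_\beta$) we also put $R(\lambda)=\int_0^\infty e^{-\lambda t}P_t\,dt$.

Let $\lambda\le\mu$, $A=\lambda+G_h$ and $S=(\mu-\lambda)R_h(\mu)$. Then $\|S\|\le1$ and $I-S=AR_h(\mu)$. Multiplying by $A^{-1}(I+S)$ gives
\begin{equation}\label{twolevel}
R_h(\lambda)=R_h(\mu)(I+S)+S\,R_h(\lambda)\,S ,
\end{equation}
where all factors commute.

\begin{lem}[Richardson iteration]\label{lem:rich}
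Let $A=\lambda+G_h$, let $B$ be a formula of cost $N$, and put $B^{[k]}=B\sum_{i<k}(I-AB)^i$. Then $B^{[k]}$ has cost at most $k(N+1)$, and
\[
I-AB^{[k]}=(I-AB)^k,\qquad I-B^{[k]}A=(I-BA)^k .
\]
\end{lem}
\begin{proof}
Sum the geometric series, using $B(I-AB)^i=(I-BA)^iB$ for the second identity.
\end{proof}

\begin{lem}\label{lem:res}
Assume \textup{(H$_\alpha$)} and let $1\le\lambda\le1/h$.
\begin{enumerate}
\item[(a)] $\lambda\|R_h(\lambda)-\bar R_h(\lambda)\|\le C(\lambda h)^\alpha$.
\item[(b)] If $s$ is an integer multiple of $h$ and $\lambda\le\mu\le1/s$, then
\[
\lambda\mu\,\big\|R_h(\mu)\big(R_s(\lambda)-R_h(\lambda)\big)\big\|\le C(\mu s)^\alpha .
\]
\item[(c)] If also \textup{(D$_\beta$)} holds, then $\lambda\|R_h(\lambda)-R(\lambda)\|\le C(\lambda h^{1/\beta})^\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $n_0=\lfloor1/h\rfloor$. An integer $k>n_0$ is a sum of $\lceil k/n_0\rceil$ integers from $[n_0/4,n_0]$. Telescoping over these blocks gives
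\[
\|Q_h^k-P_{kh}\|\le C(k^{-\alpha}+kh^{1+\alpha})\qquad\text{for all }k\ge1 .
\]
Let $\Theta$ take the value $k\ge0$ with probability $\lambda h(1+\lambda h)^{-k-1}$. Then $\lambda R_h(\lambda)=\E[Q_h^\Theta]$ and $\lambda\bar R_h(\lambda)=\E[P_{\Theta h}]$. The claim follows from $\E[\Theta]=1/(\lambda h)$ and
\[
\E[\Theta^{-\alpha};\Theta\ge1]\le\lambda h\sum_{1\le k\le1/(\lambda h)}k^{-\alpha}+(\lambda h)^\alpha\le C(\lambda h)^\alpha .
\]

(b) Let $s=kh$ and $M=\frac1k\sum_{i<k}P_{ih}$. Then $\bar G_s=\bar G_hM$ and $I-M=\bar G_hM'$, where $M'=\frac hk\sum_{i<k}\sum_{l<i}P_{lh}$ has norm at most $s/2$. These operators commute, so
\[
\bar R_h(\mu)\big(\bar R_s(\lambda)-\bar R_h(\lambda)\big)=\bar R_s(\lambda)\cdot\bar G_h\bar R_h(\lambda)\cdot\bar G_h\bar R_h(\mu)\cdot M' .
\]
The norm of this is at most $2s/\lambda$. Now remove the three bars on the left by (a). Each of $\mu h$, $\lambda s$, $\lambda h$ is at most $\mu s\le1$.

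(c) Define $\sigma\le\lambda$ by $e^{\sigma h}=1+\lambda h$, and let $\tau$ be exponential with rate $\sigma$. We may take $\Theta=\lfloor\tau/h\rfloor$. Distinguishing $\tau<2h$ from $\tau\ge2h$, we get
\[
\|P_\tau-P_{\Theta h}\|\le C\min\{1,h(\tau\wedge1)^{-\beta}\}\le Ch^{\alpha/\beta}(\tau\wedge1)^{-\alpha},
\]
and $\E[(\tau\wedge1)^{-\alpha}]\le C\lambda^\alpha$. Finally, the exponential densities with rates $\sigma$ and $\lambda$ have $L^1$-distance at most $2(\lambda-\sigma)/\lambda\le\lambda h$. Together with (a) this proves (c).
\end{proof}

In particular (H$_\alpha$) and (D$_1$) imply
\begin{equation}
\lambda\|R_h(\lambda)-R(\lambda)\|\le C(\lambda h)^\alpha\qquad\text{for }1\le\lambda\le1/h. \tag{R$_\alpha$}
\end{equation}
For non-negative self-adjoint schemes, the equivalence of such resolvent bounds with rates in operator norm is due to Ichinose and Tamura \cite{IT}; see also \cite[Lemma 3.1]{Za}.

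\section{How can $P_1$ be recovered from one resolvent?}

Approximation of the exponential by rational functions with one repeated real pole is classical \cite{SSV,No}; see \cite{XZ} for sectors. We need a version under (D$_\beta$) which also controls the coefficients. For integers $1\le m\le n$ define
\[
g(w)=(1+w)^ne^{-nw}=\sum_{i\ge0}g_iw^i,\qquad p_{m,n}(y)=\sum_{i<m}g_i(1-y)^iy^{n-i}.
\]
Since $|1+w|^2\le\exp(2\re w+|w|^2)$, we have $|g(w)|\le e^{n|w|^2/2}$. Cauchy's estimate on the circle $|w|=\sqrt{m/n}$ yields
\begin{equation}\label{coeff}
|g_i|\le e^{m/2}(n/m)^{i/2}.
\end{equation}

\begin{prop}\label{prop:erlang}
Assume \textup{(D$_\beta$)}. There is $C_1$ such that, for all $m\in\N$ and $n=\lceil C_1m^{2\beta-1}\rceil$,
\[
\|p_{m,n}(nR(n))-P_1\|\le2^{-m}.
\]
\end{prop}
\begin{proof}
The semigroup property gives $\partial_t^iP_t=(P'_{t/i})^i$, hence $\|\partial_t^iP_t\|\le(C_0i^\beta)^i(t\wedge1)^{-\beta i}$. Let $\pi_k$ be the Gamma density with shape $k$ and rate $n$, let $\tau$ have density $\pi_n$, and put $Y=nR(n)$. Then $Y^k=\int P_t\pi_k(t)\,dt$, and $\pi_k'=n(\pi_{k-1}-\pi_k)$ for $k\ge2$. For $i<m$ we integrate by parts $i$ times. The boundary terms vanish because $n>\beta m$ when $C_1$ is large. We obtain $(I-Y)^iY^{n-i}=(-1/n)^i\,\E[(\partial_t^iP)_\tau]$. Thus $p_{m,n}(Y)=\Lambda(P)$, where
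\[
\Lambda(u)=\sum_{i<m}g_i(-1/n)^i\,\E[\partial_t^iu(\tau)] .
\]
For $u(t)=e^{-xt}$ we have $\Lambda(u)=(1+x/n)^{-n}\sum_{i<m}g_i(x/n)^i=e^{-x}+O(x^m)$ as $x\to0$. Comparing powers of $x$ shows that $\Lambda(u)=u(1)$ for polynomials $u$ of degree less than $m$.

Hence $p_{m,n}(Y)-P_1=\Lambda(u)$, where $u$ is $P$ minus its Taylor polynomial of degree $m-1$ at $t=1$. Taylor's theorem gives
\[
\|\partial_t^iu(t)\|\le(C_0m^\beta)^m(t\wedge1)^{-\beta m}\frac{|t-1|^{m-i}}{(m-i)!}.
\]
Put $r=\sqrt{mn}$. By \eqref{coeff} we have $|g_i|n^{-i}\le e^{m/2}r^{-i}$, and so
\[
\|\Lambda(u)\|\le e^{m/2}(C_0m^\beta/r)^m\,\E\big[e^{r|\tau-1|}(\tau\wedge1)^{-\beta m}\big].
\]
For large $C_1$ we have $2r\le n/2$ and $q:=\lceil2\beta m\rceil\le n/2$. Therefore
\[
\E[e^{\pm2r(\tau-1)}]=e^{\mp2r}(1\mp2r/n)^{-n}\le e^{4m},\qquad \E[\tau^{-q}]\le\Big(\frac n{n-q}\Big)^q\le2^q .
\]
By the Cauchy--Schwarz inequality, $\|\Lambda(u)\|\le(Cm^{\beta-1/2}n^{-1/2})^m\le(C/\sqrt{C_1})^m$.
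\end{proof}

\begin{cor}\label{cor:reduce}
Let $m,n$ be as in Proposition \ref{prop:erlang}. There is $C_2$ such that every operator $B$ with $n\|B-R(n)\|\le(C_2n/m)^{-2m}$ satisfies $\|p_{m,n}(nB)-P_1\|\le2^{1-m}$.
\end{cor}
\begin{proof}
Let $\delta=n\|B-R(n)\|$. For large $C_2$ we have $\delta\le1/n$, and so $\|(nB)^k-(nR(n))^k\|\le3n\delta$ for $k\le n$. By \eqref{coeff}, the absolute values of the coefficients of $p_{m,n}$ sum to at most $m(4en/m)^{m/2}$. The product of these two bounds is at most $2^{-m}$ for large $C_2$.
\end{proof}

\section{Multilevel extrapolation and its properties}

It remains to compute $R_h(\lambda)$ for an exponentially small step $h$. The series \eqref{neumann} would need about $1/(\lambda h)$ terms. We shall need only a power of $\log(1/(\lambda h))$.

\subsection{Schemes of arbitrary positive order}

In \eqref{twolevel} we replace $R_h(\lambda)$ on the right by $R_s(\lambda)$ with a much larger step $s$. This leaves two resolvents, $R_h(\mu)$ and $R_s(\lambda)$. We choose the parameters so that $\log(1/(\mu h))$ and $\log(1/(\lambda s))$ are both smaller than $\log(1/(\lambda h))$ by a fixed factor.

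\begin{defi}[recursive formula]\label{def:rec}
Put $\theta=\alpha/7$ and fix a large integer $\ell_0$. For $\lambda\ge1$ and $\ell\in\N$ let $h=2^{-\ell}/\lambda$. If $\ell\le\ell_0$, let $B_\ell(\lambda)$ be the sum of the first $\ell2^\ell$ terms of \eqref{neumann}. If $\ell>\ell_0$, put
\[
\ell_1=\ell-\lceil\theta\ell\rceil,\qquad \ell_2=\lfloor\ell/2\rfloor,\qquad \mu=2^{\lceil\theta\ell\rceil}\lambda,\qquad \nu=\mu-\lambda,
\]
and define
\[
B_\ell(\lambda)=U\big(I+\nu U(I+\nu W)\big),\qquad U=B_{\ell_1}(\mu)^{[3]},\qquad W=B_{\ell_2}(\lambda)^{[5]} .
\]
The Richardson iterations in $U$ and $W$ refer to $\mu+G_h$ and $\lambda+G_s$ respectively, where $s=2^{-\ell_2}/\lambda$.
\end{defi}

\begin{prop}\label{prop:rec}
Assume \textup{(H$_\alpha$)}. If $\ell_0$ is large enough, then for all $\lambda\ge1$ and $\ell\in\N$ the formula $B_\ell(\lambda)$ has cost at most $C\ell^{14/\alpha}$, and
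\[
\|I-(\lambda+G_h)B_\ell(\lambda)\|\le2^{-\theta\ell},\qquad h=2^{-\ell}/\lambda .
\]
\end{prop}
\begin{proof}
We use induction on $\ell$, for all $\lambda$ at once. For $\ell\le\ell_0$ the norm is at most $(1+2^{-\ell})^{-\ell2^\ell}\le2^{-\ell}$.

Let $\ell>\ell_0$, $A=\lambda+G_h$ and $S=\nu R_h(\mu)$. Note that $h=2^{-\ell_1}/\mu$. By induction and Lemma \ref{lem:rich},
\[
U=R_h(\mu)(I-E_1),\qquad W=R_s(\lambda)(I-E_2),\qquad \|E_1\|\le2^{-3\theta\ell_1},\quad\|E_2\|\le2^{-5\theta\ell_2}.
\]
Both norms are at most $C2^{-5\theta\ell/2}$, since $\theta\le1/7$. Now
\[
AB_\ell(\lambda)=(I-S)(I-E_1)\Big(I+S(I-E_1)\big(I+\nu R_s(\lambda)(I-E_2)\big)\Big).
\]
Setting $E_1=E_2=0$ changes this operator by at most $C(\mu/\lambda)2^{-5\theta\ell/2}$. By \eqref{twolevel} the result is
\[
I+AS^2\big(R_s(\lambda)-R_h(\lambda)\big)=I+\nu(I-S)S\big(R_s(\lambda)-R_h(\lambda)\big).
\]
Lemma \ref{lem:res}(b) bounds the last term by $C(\mu/\lambda)(\mu s)^\alpha$. Here $\mu s\le C2^{-(1/2-\theta)\ell}$, and $\alpha(1/2-\theta)\ge5\theta/2$. Since $\mu/\lambda\le2\cdot2^{\theta\ell}$, we find
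\[
\|I-AB_\ell(\lambda)\|\le C2^{-3\theta\ell/2}.
\]
This constant does not depend on $\ell_0$. So the right side is at most $2^{-\theta\ell}$ if $\ell_0$ is large.

The cost satisfies $N(\ell)\le6N(\ell_1)+5N(\ell_2)+11$. For $b=14/\alpha=2/\theta$ we have
\[
6(1-\theta)^b+5\cdot2^{-b}\le6e^{-2}+5\cdot2^{-14}<0.82 ,
\]
and $N(\ell)\le C\ell^b$ follows by induction.
\end{proof}

\begin{theo}\label{theo:general}
Let $0<\alpha<1$, $\beta\ge1$ and $C_0$ be given, and put $1/\gamma=2\beta+14/\alpha$. For every $N$ there is a formula $F_N$ of cost at most $N$ such that
\[
\|F_N-P_1\|\le C\exp(-cN^\gamma)
\]
for every Banach space, semigroup and scheme satisfying \textup{(H$_\alpha$)} and \textup{(D$_\beta$)}.
\end{theo}
\begin{proof}
Take $m,n$ as in Proposition \ref{prop:erlang}. By Proposition \ref{prop:rec} and Lemma \ref{lem:res}(c),
\[
n\|B_\ell(n)-R(n)\|\le2^{-\theta\ell}+Cn2^{-\alpha\ell/\beta}.
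\]
So Corollary \ref{cor:reduce} applies for some $\ell\le Cm\log(2m)$, and for some $\ell\le Cm$ if $\beta=1$. The formula $p_{m,n}(nB_\ell(n))$ has error at most $2^{1-m}$ and cost at most $Cn\ell^{14/\alpha}\le Cm^{1/\gamma}$. Choose $m=\lfloor cN^\gamma\rfloor$, and take $F_N=0$ if this is zero.
\end{proof}

\subsection{Schemes of order greater than one half}

For $\alpha>1/2$ a single sweep through the dyadic step sizes is already a good preconditioner. The threshold resembles the multigrid rule on the orders of prolongation and restriction \cite{He}. In this subsection we assume (R$_\alpha$) with $1/2<\alpha<1$, and we fix $\kappa\in(1/2,\alpha)$.

Let $\lambda\ge1$, $J\in\N$, $h=2^{-J}/\lambda$ and $A=\lambda+G_h$. For $j\ge0$ put
\[
\mu_j=2^j\lambda,\quad \nu_j=\mu_j-\lambda,\quad S_j=\nu_jR_h(\mu_j),\quad T_j=I-S_j=AR_h(\mu_j),\quad K_j=R_h(\mu_j)(I+S_j).
\]
For $j\le J$ put $\Pi_j=S_J\cdots S_{j+1}$, with $\Pi_J=I$. All these operators commute. Since $S_0=0$, repeated use of \eqref{twolevel} gives
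\begin{equation}\label{exact}
A^{-1}=\sum_{j=0}^J\Pi_jK_j\Pi_j .
\end{equation}
We have $\|T_a\|\le2$ and $T_aS_i=\nu_iR_h(\mu_a)T_i$. Also $\|T_a\|\le\|A\|/\mu_a\le3\cdot2^{J-a}$. Hence
\begin{equation}\label{TS}
\|T_aS_i\|\le2\cdot2^{i-a},\qquad \|T_a\Pi_j\|\le4\min\{1,2^{j-a}\}.
\end{equation}

\begin{defi}[V-cycle formula]\label{def:v}
Fix a small $\delta>0$ and an integer $k_0$ with $(1+\delta)^{-k_0}\le\delta^\alpha$. For $0\le j\le J$ let $h_j=\max\{\delta/\mu_j,h\}$, and let $\hat R_j$ be the sum of the first $k_0$ terms of the series \eqref{neumann} for $R_{h_j}(\mu_j)$. Define
\[
\hat S_j=I-(\lambda+G_{h_j})\hat R_j,\qquad \hat K_j=\hat R_j(I+\hat S_j),\qquad \mathcal V_0=\hat K_0,\qquad \mathcal V_j=\hat K_j+\hat S_j\mathcal V_{j-1}\hat S_j .
\]
\end{defi}

The formula $\mathcal V_J$ has cost at most $4k_0(J+1)$. With $U_j=\hat S_J\cdots\hat S_{j+1}$ and $U_j'=\hat S_{j+1}\cdots\hat S_J$ it reads
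\begin{equation}\label{inexact}
\mathcal V_J=\sum_{j=0}^JU_j\hat K_jU_j' .
\end{equation}

\begin{lem}\label{lem:local}
Let $E_j=\hat S_j-S_j$. With $\eta=C\delta^\alpha$ we have, for $0\le j\le J$ and $0\le i<j$,
\[
\|E_j\|\le\eta,\qquad \mu_j\|\hat K_j-K_j\|\le\eta,\qquad \|E_jS_i\|+\|S_iE_j\|\le\eta\,2^{-\alpha(j-i)} .
\]
\end{lem}
\begin{proof}
Write $\mu=\mu_j$ and $\Delta(\sigma)=R_{h_j}(\sigma)-R_h(\sigma)$. Either $\Delta=0$ or $h<h_j=\delta/\mu$. So (R$_\alpha$) gives
\[
\sigma\|\Delta(\sigma)\|\le C(\delta\sigma/\mu)^\alpha\qquad\text{for }\lambda\le\sigma\le\mu .
\]
The operator $Z=(1+\mu h_j)^{-k_0}Q_{h_j}^{k_0}$ commutes with $R_{h_j}(\mu)$. It has norm at most $\delta^\alpha$, and $\hat R_j=R_{h_j}(\mu)(I-Z)$. Consequently
\[
E_j=\nu_j\Delta(\mu)+Z\big(T_j-\nu_j\Delta(\mu)\big)=\nu_j\Delta(\mu)+\big(T_j-\nu_j\Delta(\mu)\big)Z .
\]
The first two bounds follow. For the third we use the identity
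\[
\Delta(\mu)\big(I+(\mu-\sigma)R_h(\sigma)\big)=\big(I-(\mu-\sigma)R_{h_j}(\mu)\big)\Delta(\sigma),
\]
both sides of which equal $R_{h_j}(\mu)(G_h-G_{h_j})R_h(\sigma)$. With $\sigma=\mu_i\le\mu/2$ it yields
\[
\|\nu_j\Delta(\mu)S_i\|\le\mu\sigma\|\Delta(\mu)R_h(\sigma)\|\le2\sigma\big(2\|\Delta(\sigma)\|+\|\Delta(\mu)\|\big)\le C\delta^\alpha2^{-\alpha(j-i)} .
\]
Together with \eqref{TS} this bounds $E_jS_i$. The same argument with all products reversed bounds $S_iE_j$.
\end{proof}

\begin{lem}\label{lem:prolong}
Let $w(k)=\min\{1,2^{-\kappa k}\}$. If $2^{-\alpha}+\eta\le2^{-\kappa}$, then for all $a\ge0$ and $0\le j\le J$
\[
\|T_a(U_j-\Pi_j)\|+\|(U_j'-\Pi_j)T_a\|\le C\eta\,w(a-j).
\]
\end{lem}
\begin{proof}
Put $Y_j=I$ and $Y_i=E_i\hat S_{i-1}\cdots\hat S_{j+1}$ for $j<i\le J$. Telescoping gives
\begin{equation}\label{duhamel}
\hat S_l\cdots\hat S_{j+1}=\sum_{i=j}^lS_l\cdots S_{i+1}Y_i .
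\end{equation}
The $S_i$ are commuting contractions, so Lemma \ref{lem:local} shows that $\|E_{l+1}S_l\cdots S_{i+1}\|\le\eta2^{-\alpha(l-i)}$ for $i\le l$. Hence $\|Y_{l+1}\|\le\eta y_l$, where $y_l=\sum_{i=j}^l2^{-\alpha(l-i)}\|Y_i\|$. We have $y_j=1$ and $y_{l+1}\le(2^{-\alpha}+\eta)y_l$. Thus $\|Y_i\|\le2\eta2^{-\kappa(i-j)}$ for $i>j$. By \eqref{duhamel} with $l=J$, by \eqref{TS}, and since $\kappa<1$,
\[
\|T_a(U_j-\Pi_j)\|\le8\eta\sum_{i>j}\min\{1,2^{i-a}\}2^{-\kappa(i-j)}\le C\eta\,w(a-j).
\]
Reversing all products gives the bound for $U_j'$.
\end{proof}

\begin{prop}\label{prop:v}
There is $\delta>0$, independent of $\lambda$ and $J$, such that for all $k\in\N$
\[
\lambda\|\mathcal V_J^{[k]}-R_h(\lambda)\|\le3\cdot2^{J/2-k}.
\]
\end{prop}
\begin{proof}
Let $\Delta=\mathcal V_J-A^{-1}$. By \eqref{exact} and \eqref{inexact},
\[
\Delta=\sum_{j=0}^J\Big((U_j-\Pi_j)\hat K_jU_j'+\Pi_j(\hat K_j-K_j)U_j'+\Pi_jK_j(U_j'-\Pi_j)\Big).
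\]
Put $\varphi(k)=2^{k/2}w(k)$. Since $\|K_j\|\le2/\mu_j$, the two lemmas and \eqref{TS} give
\[
(\mu_a\mu_b)^{1/2}\|T_a\Delta T_b\|\le C\eta\sum_{j=0}^J\varphi(a-j)\varphi(b-j).
\]
The function $\varphi$ is summable over all integers, because $\kappa>1/2$. So the sum of the left side over $b$ is at most $C\eta$, uniformly in $a$.

Next, $T_b=A(\nu_b+A)^{-1}$ implies that $\nu_{b+1}T_{b+1}-\nu_bT_b=\mu_bT_bT_{b+1}$, and that $\nu_bT_b\to A$ in norm. As $\nu_0=0$, we get
\[
A=\sum_{b\ge0}\mu_bT_bT_{b+1}.
\]
Define $\|u\|_*=\sup_{a\ge0}\mu_a^{1/2}\|T_au\|$. Since $T_0=I$, we have $\lambda^{1/2}\|u\|\le\|u\|_*\le3\mu_J^{1/2}\|u\|$. Moreover
\[
\|\Delta Au\|_*\le\sup_a\sum_b(\mu_a\mu_b)^{1/2}\|T_a\Delta T_b\|\;\mu_b^{1/2}\|T_{b+1}u\|\le C\eta\|u\|_* .
\]
For small $\delta$ the operator $I-\mathcal V_JA=-\Delta A$ therefore contracts $\|\cdot\|_*$ by the factor $1/2$. Lemma \ref{lem:rich} gives $A^{-1}-\mathcal V_J^{[k]}=(I-\mathcal V_JA)^kA^{-1}$, and the claim follows.
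\end{proof}

\begin{theo}\label{theo:sharp}
Let $1/2<\alpha<1$. Assume \textup{(D$_1$)}, and either \textup{(H$_\alpha$)} or \textup{(R$_\alpha$)}. For every $N$ there is a formula $F_N$ of cost at most $N$, depending only on the constants in these hypotheses, such that
\[
\|F_N-P_1\|\le C\exp(-cN^{1/3}).
\]
\end{theo}
\begin{proof}
In both cases (R$_\alpha$) holds. Let $\lambda=n=\lceil C_1m\rceil$. Then
\[
n\|\mathcal V_J^{[k]}-R(n)\|\le3\cdot2^{J/2-k}+C2^{-\alpha J},
\]
so Corollary \ref{cor:reduce} applies with $k=J\le Cm$. The formula $p_{m,n}(n\mathcal V_J^{[J]})$ has error at most $2^{1-m}$ and cost at most $CnJ^2\le Cm^3$.
\end{proof}

\subsection{Examples}

\begin{ex}[Euler scheme with H\"older coefficients]
Consider $dX=b(X)\,dt+\sigma(X)\,dB$ on $\R^D$. Let $b$ and $a=\sigma\sigma^T$ be bounded and $\varrho$-H\"older for some $0<\varrho<1$, and let $a$ be uniformly elliptic. On bounded Borel functions put $Q_hf(x)=\E[f(x+b(x)h+\sigma(x)B_h)]$.

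Let $\Phi_t$ be the centred Gaussian density with covariance $CtI$. The classical parametrix construction (see \cite[Chapters 1 and 9]{Fr} and \cite[Chapter IV]{LSU}) shows that, for $t\le1$, the transition density $p$ satisfies
\[
|\nabla_x^kp(t,x,y)|\le Ct^{-k/2}\Phi_t(y-x)\quad(k\le2),\qquad |p-p^0|(t,x,y)\le Ct^{\varrho/2}\Phi_t(y-x).
\]
Here $p^0$ is the centred Gaussian density with covariance $ta(y)$, evaluated at $y-x$. The first bound and the backward equation give (D$_1$). Replacing $a(y)$ by $a(x)$ and adding the drift changes $p^0$ by $O(t^{\varrho/2})\Phi_t$, so the second bound gives $\|Q_h-P_h\|\le Ch^{\varrho/2}$. For $k\ge1$, It\^o's formula along one Euler step and the first bound give $\|(Q_h-P_h)P_{kh}\|\le Ch^{\varrho/2}/k$. Therefore
\[
\|Q_h^n-P_{nh}\|\le\sum_{k<n}\|(Q_h-P_h)P_{kh}\|\le Ch^{\varrho/2}(1+\log n),
\]
which is (H$_\alpha$) for every $\alpha<\varrho/2$; compare \cite{KM}. By Theorem \ref{theo:general},
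\[
\sup_x\big|\E[f(X(1,x))]-F_Nf(x)\big|\le C\exp(-cN^\gamma)\|f\|_\infty
\]
for all bounded Borel functions $f$, however small $\varrho$ is.

If $b$ and $\sigma$ have bounded continuous derivatives up to order three, Gobet and Labart \cite{GL} bound the difference between $p$ and the density of the Euler scheme by $Cht^{-1/2}\Phi_t(y-x)$. Then (H$_\alpha$) holds for all $\alpha<1$, and $\gamma=1/3$.
\end{ex}

\begin{ex}[discretely monitored barriers]
Let $\Omega\subset\R^D$ be open. Assume that $|B(z,r)\setminus\Omega|\ge cr^D$ for all $z\in\partial\Omega$ and $r\le1$, as is the case for bounded Lipschitz domains. Let $W$ be a Brownian motion and $\tau$ its exit time from $\Omega$. On bounded Borel functions on $\Omega$ put
\[
P_tf(x)=\E_x[f(W_t);\tau>t],\qquad Q_hf(x)=\E_x[f(W_h);W_h\in\Omega].
\]
The Dirichlet heat semigroup of any open set is analytic on $L^1$ \cite{Ou}. Its kernel is symmetric and continuous, so (D$_1$) holds.

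The norm $\|Q_h^n-P_{nh}\|$ is the supremum over $x$ of the probability that $\tau\le nh$ although $W_h,\dots,W_{nh}\in\Omega$. Let $1\le m\le n/2$. By (D$_1$), the event $(n-m)h<\tau\le nh$ has probability at most $Cm/n$.

On the event $\tau\le(n-m)h$ put $z=W_\tau$ and $r_i=4^i\sqrt h$. Let $\sigma_i$ be the first $t\ge\tau$ at which $|W_t-z|=r_i$ or $t=\tau+r_i^2$. Let $t_i$ be the first multiple of $h$ with $t_i\ge\tau+2r_i^2$. Consider, for those $i$ with $3r_i^2\le mh$, the event that $t_i<\sigma_{i+1}$ and $W_{t_i}\in B(z,r_i)\setminus\Omega$. It is determined at time $\sigma_{i+1}$, and it implies that the exit is detected. By Brownian scaling its conditional probability at time $\sigma_i$ is at least a constant. So the probability that none of these events occurs is at most $Cm^{-c}$.

Taking $m$ of order $\sqrt n$ proves (H$_\alpha$) for some $\alpha>0$. By Theorem \ref{theo:general}, continuously monitored barrier prices are thus approximated, with error $C\exp(-cN^\gamma)\|f\|_\infty$, by linear combinations of prices with at most $N$ monitoring dates.
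\end{ex}

\begin{ex}[Ninomiya-Victoir scheme with Lipschitz vector fields]
Let $V_0,\dots,V_d$ be bounded, Lipschitz and divergence-free, and let $a=\sum_{i\ge1}V_iV_i^T$ be uniformly elliptic. On $\X=L^2(\R^D)$ the flows act as unitary groups. Hence $A_0=-V_0$ is skew-adjoint, the operators $A_i=-V_i^2/2$ for $i\ge1$ are self-adjoint and non-negative, and $P^{(i)}_t=e^{-tA_i}$. The operator $\sum_{i\ge1}A_i=-\frac12\operatorname{div}(a\nabla)$ is self-adjoint on $H^2(\R^D)$, and its form domain $H^1(\R^D)$ lies in the domain of $A_0$. Proposition \ref{prop:nv} in the appendix therefore applies. The scheme \eqref{nv} can be extrapolated to error $C\exp(-cN^{1/3})$ in operator norm, for the semigroup generated by $V_0+\frac12\sum_iV_i^2$.
\end{ex}

\section{Can the method be improved?}

\begin{theo}\label{theo:lower}
There are a sub-Markovian semigroup and a sub-Markovian scheme on the bounded functions on a countable set with the following properties. They satisfy \textup{(D$_1$)} and $\|Q_h^n-P_{nh}\|\le C/n$ for $nh\le1$. Every formula $F$ of cost $N\ge1$ satisfies
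\[
\|F-P_1\|\ge\exp(-CN^{1/3}).
\]
\end{theo}
\begin{proof}
\emph{Step 1: the chain.} For $y,z,\xi\in\N$ and rational $x\ge\xi$, define on three states
\[
H=\begin{bmatrix}y&-1&0\\0&x&-1\\0&0&z\end{bmatrix},\qquad P_t=e^{-tH},\qquad
Q_h=\begin{cases}(I+hH)^{-1}&\text{if }h\xi\le1,\\[2pt] \diag\big(\frac1{1+hy},0,\frac1{1+hz}\big)&\text{if }h\xi>1.\end{cases}
\]
This is the implicit Euler scheme, except that long steps ignore the fast state. Our example is the disjoint union of all these chains, so we check the hypotheses with absolute constants.

Put $e_x(t)=e^{-xt}$. The diagonal entries of $P_t$ are $e_y,e_x,e_z$, and the entries above the diagonal are the convolutions $e_y*e_x$, $e_x*e_z$ and $e_y*e_x*e_z$. If $0\le u\le1$, then $0\le y\,(e_y*u)\le1$ and $(e_y*u)'=u-y\,(e_y*u)$. So the convolutions have derivatives bounded by $1$, and (D$_1$) follows.

Let $t=nh\le1$, and let $\tau$ be Gamma distributed with shape and rate $n$. Then $(I+hH)^{-n}=\E[P_{t\tau}]$ and $\E[\tau]=1$. For $n\ge8$, Taylor's theorem gives
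\[
\|(I+hH)^{-n}-P_t\|\le C\,\E[(\tau-1)^2(\tau\wedge1)^{-2}]\le C/n ,
\]
and for $n<8$ the bound $C/n$ is trivial. If $h\xi>1$, the entries of $P_t$ which the scheme omits are at most $\max\{e^{-n},1/x\}\le1/n$. Thus $\|Q_h^n-P_{nh}\|\le C/n$ in both cases.

\emph{Step 2: the entry $(1,3)$.} Apply \eqref{formula} to the indicator of the third state. Let $\mathcal I=\{k:h_k\xi\le1\}$. The third coordinates of the $v_k$ depend only on $z$. Those with $k\in\mathcal I$ form a vector $\psi(z)$. The second coordinates vanish for $k\notin\mathcal I$, while for $k\in\mathcal I$
\[
(1+h_kx)v_k(2)-h_kv_k(3)=\sum_{i<k}a_{ki}v_i(2).
\]
So they form the vector $(x+M)^{-1}\psi(z)$, where $M$ is a triangular matrix with diagonal $(1/h_k)_{k\in\mathcal I}$ which does not depend on $x,y,z$. The first coordinates are linear in the second ones, with coefficients that do not depend on $x,z$. Hence, for fixed $\xi$,
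\begin{equation}\label{entry}
F(1,3)=\phi(y)^T(x+M)^{-1}\psi(z).
\end{equation}
On the other hand $P_1(1,3)=\int_0^\infty e^{-xs}(e_y*e_z)(1-s)\,ds$, where $e_y*e_z$ is extended by zero to a $1$-Lipschitz function on $\R$. It follows that
\begin{equation}\label{target}
|xP_1(1,3)-\Gamma_{yz}|\le\frac1x,\qquad \Gamma_{yz}=e^{-y}\int_0^1e^{(y-z)t}\,dt .
\end{equation}

The matrix $\Gamma=(\Gamma_{yz})_{y,z\le m}$ satisfies $\|\Gamma^{-1}\|\le e^{Cm}$ in the spectral norm. To see this, remove the factors $e^{-y}$ and reverse the order of the columns. The result is symmetric, with quadratic form
\[
\int_0^1\Big(\sum_{y=1}^mu_ye^{yt}\Big)^2e^{-(m+1)t}\,dt\ge e^{-Cm}|u|^2 .
\]
The inequality holds because the coefficients of a polynomial of degree $m$ are at most $e^{Cm}$ times its norm in $L^2[1,e]$, as one sees by expanding in Legendre polynomials.

\emph{Step 3: a small determinant.} Suppose that $\|F-P_1\|\le2^{-4L}$ for a large integer $L$. We show that $N\ge cL^3$, which proves the theorem. Let $x_1=2^{3L}$, let $\xi=2^j$ with $L\le j\le2L$, and let $m=\lfloor cL\rfloor$ with $c$ small. Let $\Phi$ have rows $\phi(y)^T$ and let $\Psi$ have columns $\psi(z)$, for $y,z\le m$. By \eqref{entry} and \eqref{target},
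\[
\|I-x\Gamma^{-1}\Phi(x+M)^{-1}\Psi\|\le2me^{Cm}2^{-L}\le2^{-L/2}
\]
for all rational $x\in[\xi,x_1]$, and by continuity on the whole interval. The determinant of this $m\times m$ matrix is, by Sylvester's identity,
\[
r(x)=\frac{\det(x+M-x\Psi\Gamma^{-1}\Phi)}{\prod_{k\in\mathcal I}(x+1/h_k)} .
\]
This rational function is bounded at infinity. It satisfies $r(0)=1$, and $|r|\le2^{-mL/2}$ on $[\xi,x_1]$.

\emph{Step 4: counting poles.} We use the Bernstein--Walsh argument \cite{Wa}. The function $\zeta(x)=((\xi-x)/(x_1-x))^{1/2}$ maps the complement of $[\xi,x_1]$ in the Riemann sphere conformally onto the right half-plane. Put $\zeta_k=\zeta(-1/h_k)>0$. Then
\[
r(x)\prod_{k\in\mathcal I}\frac{\zeta_k-\zeta(x)}{\zeta_k+\zeta(x)}
\]
is holomorphic on that complement. By the maximum principle its modulus is at most $2^{-mL/2}$. At $x=0$ this reads
\[
\sum_{k\in\mathcal I}\log\frac{1+q_k}{1-q_k}\ge\frac{mL}2\log2,\qquad q_k=\frac{\zeta(0)}{\zeta_k}.
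\]
Here $q_k^2\le\xi h_k/(1+\xi h_k)+\xi/x_1\le3/4$, so each logarithm is at most $Cq_k$. Therefore
\[
\sum_{k:\,2^jh_k\le1}\Big((2^jh_k)^{1/2}+2^{(j-3L)/2}\Big)\ge cmL .
\]
Now sum over $j=L,\dots,2L$. Each $k$ contributes two geometric series with bounded sums. Thus $CN\ge cmL^2$.
\end{proof}

The next proposition shows that some regularity in time is needed, and that the weights have to be large. We write $|F|_1$ for the sum of the absolute values of the coefficients of $F$, expanded into products of steps.

\begin{prop}\label{prop:nec}
Let $F$ be a formula of cost $N$.
\begin{enumerate}
\item[(a)] There are a semigroup and a scheme on $\mathbf C^2$ such that $\|Q_h^n-P_{nh}\|\le2\pi/n$ for $nh\le1$, and $\|F-P_1\|\ge e^{-1}(N+1)^{-2}$.
\item[(b)] Suppose that $F$ has error at most $\varepsilon\le1/8$ whenever $\X=\R$ and \textup{(H$_\alpha$)}, \textup{(D$_1$)} hold with $C_0=1$. Then $N|F|_1\ge\frac14(8\varepsilon)^{-1/\alpha}$.
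\end{enumerate}
\end{prop}
\begin{proof}
(a) Use the maximum norm. Let $M=N+1$, let $y,z\in\{1,\dots,M\}$, and put $\Lambda=2\pi i\diag(y,z)$. Let $E$ be the matrix whose only non-zero entry is $E(1,2)=1/M$. Take $P_t=e^{-t}e^{t(\Lambda+E)}$ and $Q_h=e^{-h}e^{h\Lambda}(I+hE)$. The diagonal of $Q_h^n$ is exact, and $Q_h^n(1,2)$ is a Riemann sum for $P_{nh}(1,2)$ with error at most $2\pi h$. As a matrix in $(y,z)$, the entry $P_1(1,2)$ is $(eM)^{-1}$ times the identity. As in \eqref{entry}, the entry $F(1,2)$ has the form $\sum_{k=1}^N\phi_k(y)\psi_k(z)$, so it has rank less than $M$. The difference has spectral norm at least $(eM)^{-1}$, and hence an entry of size at least $e^{-1}M^{-2}$.

(b) Let $\eta=8\varepsilon$. The first problem is $P_t=Q_h=1$. The second is $P_t=e^{-\eta t}$, with $Q_h=e^{-\eta h}$ for $h^\alpha\le\eta$ and $Q_h=1$ otherwise. Both satisfy the hypotheses. The two values of $F$ differ by at most $N|F|_1\eta^{1+1/\alpha}$, and by at least $1-e^{-\eta}-2\varepsilon\ge\eta/4$.
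\end{proof}

\section{Implementation of multilevel extrapolation}

\subsection{Recipe}

The formula of Theorem \ref{theo:sharp} consists of three nested loops, each of length $O(m)$. Let $\lambda=n$ and $h=2^{-J}/n$, and write $p_{m,n}(y)=\sum_ic_iy^i$.
\begin{enumerate}
\item To compute $\mathit{cycle}(r)$, put $r_J=r$ and $r_{j-1}=\hat S_jr_j$ for $j=J,\dots,1$. Then put $u_0=\hat K_0r_0$ and $u_j=\hat K_jr_j+\hat S_ju_{j-1}$ for $j=1,\dots,J$. Return $u_J$.
\item To compute $\mathit{solve}(g)$, put $r=g$ and repeat $r\leftarrow g+r-(n+G_h)\,\mathit{cycle}(r)$ a total of $J-1$ times. Return $\mathit{cycle}(r)$.
\item To approximate $P_1f$, put $u=c_nf$ and let $u\leftarrow c_if+n\,\mathit{solve}(u)$ for $i=n-1,\dots,0$. Return $u$.
\end{enumerate}
For Theorem \ref{theo:general}, replace $\mathit{solve}$ by $B_\ell(n)$.

\subsection{Inexact steps}

In this nested form, errors are amplified only by a power of the inverse accuracy.

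\begin{prop}
Let $\beta=1$, and consider the formula with error $2^{1-m}$ from the proof of Theorem \ref{theo:general} or Theorem \ref{theo:sharp}. If every application of the scheme is perturbed by a vector of norm at most $\epsilon$, then the output changes by at most $e^{Cm}\epsilon$.
\end{prop}
\begin{proof}
A perturbation of $v_k$ reaches the output of a formula $F$ through a linear map. Let $s(F)$ be the sum over $k$ of the norms of these maps. Then $s(I)=0$, $s(Q_h)=1$, and
\[
s(aF+a'F')\le|a|s(F)+|a'|s(F'),\qquad s(FF')\le s(F)+\|F\|s(F').
\]
For a polynomial of degree $n$ in $F$, evaluated as in the recipe, $s$ is at most $s(F)\sum_{i<n}\|F^i\|$.

Definition \ref{def:rec} uses a bounded number of these operations. So $\sigma_\ell=1+\sup_\lambda\lambda s(B_\ell(\lambda))$ satisfies $\sigma_\ell\le e^{C\ell}\max\{\sigma_{\ell_1},\sigma_{\ell_2}\}$. The indices decrease geometrically, and therefore $\sigma_\ell\le e^{C\ell}$.

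In Definition \ref{def:v}, the operators $\hat S_j$ and $\lambda\hat K_j$ have bounded norms and bounded $s$. Hence $\lambda s(\mathcal V_J)\le e^{CJ}$. The proof of Proposition \ref{prop:v} shows that $(I-A\mathcal V_J)^i=A(I-\mathcal V_JA)^iA^{-1}$ has norm at most $C2^{3J/2}$. So $\lambda s(\mathcal V_J^{[J]})\le e^{CJ}$ as well.

Finally $\ell,J,n\le Cm$, and the powers of $nB_\ell(n)$ and $n\mathcal V_J^{[J]}$ up to order $n$ have norm at most $e$.
\end{proof}

\section{Appendix}

We verify (R$_\alpha$) for the Ninomiya-Victoir scheme. For two self-adjoint operators and no drift, an estimate of this kind is due to Ichinose, Tamura, Tamura and Zagrebnov \cite{ITTZ}.

\begin{prop}\label{prop:nv}
Let $A_1,\dots,A_d$ be non-negative self-adjoint operators in a Hilbert space, and suppose that $H^0=\sum_{i\ge1}A_i$ is self-adjoint on the intersection of their domains. Let $A_0$ be skew-adjoint, with domain containing that of $(H^0)^{1/2}$. Put $H=H^0+A_0$, $P_t=e^{-tH}$ and $P^{(i)}_t=e^{-tA_i}$, and define $Q_h$ by \eqref{nv}. Then \textup{(D$_1$)} holds, and
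\[
\|R_h(\lambda)-R(\lambda)\|\le Ch\qquad\text{for }\lambda\ge1,\ h\le1 .
\]
In particular \textup{(R$_\alpha$)} holds for all $\alpha<1$.
\end{prop}
\begin{proof}
The operator $A_0$ is $H^0$-bounded with relative bound zero. So $-H$ generates an analytic contraction semigroup, which gives (D$_1$), and $H^*=H^0-A_0$. Write $R=R(\lambda)$ and $R_h=R_h(\lambda)$. By the closed graph theorem, $\|A_iR\|+\|A_iR^*\|\le C$. Define
\[
\omega(u)=\sum_{i=0}^d\sup_{s\le h}\|u-e^{-sA_i}u\| .
\]
We first show that the proposition follows from the inequality
\begin{equation}\label{coercive}
\omega(u)^2\le Ch\re\langle(\lambda+G_h)u,u\rangle .
\end{equation}

Telescope the products in \eqref{nv} and use $I-e^{-hA_i}=\int_0^he^{-sA_i}A_i\,ds$. This gives
\[
W:=(H-G_h)R=\sum_{i=0}^d(I-M_i)A_iR ,
\]
where $M_i$ is an average of products of operators $e^{-sA_l}$ with $s\le h$, each $l$ occurring at most once. Hence $\|W^*u\|\le C\omega(u)$. The adjoint of $Q_h$ is the same scheme with $-A_0$ in place of $A_0$. So $\tilde W=(H^*-G_h^*)R^*$ satisfies $\|\tilde W^*u\|\le C\omega(u)$ too. From $R_h-R=R_hW=\tilde W^*R_h$ we obtain
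\[
R_h-R=RW+\tilde W^*R_hW .
\]
The first term has norm at most $Ch$, because $\omega(R^*f)\le h\sum_i\|A_iR^*f\|$. For the second, put $u=R_hWf$. By \eqref{coercive},
\[
\omega(u)^2\le Ch\re\langle f,W^*u\rangle\le Ch\|f\|\omega(u).
\]
Thus $\|\tilde W^*u\|\le C\omega(u)\le Ch\|f\|$, as required.

It remains to prove \eqref{coercive}. Put $K_i=e^{-hA_i}$, $u_i=K_{i+1}\cdots K_du$ and $\mathcal E=\|u\|^2-\|u_0\|^2$. Every contraction $Q$ satisfies $2\re\langle(I-Q)u,u\rangle\ge\|u\|^2-\|Qu\|^2$, and $K_0$ is unitary. Hence $\mathcal E\le4h\re\langle G_hu,u\rangle$. Since $0\le K_i\le I$ for $i\ge1$,
\[
\mathcal E=\sum_{i=1}^d\big(\|u_i\|^2-\|K_iu_i\|^2\big)\ge\sum_{i=1}^d\langle(I-K_i)u_i,u_i\rangle\ge\sum_{i=1}^d\|u_i-u_{i-1}\|^2 .
\]
So $\|u-u_i\|^2\le d\,\mathcal E$, and therefore $\langle(I-K_i)u,u\rangle\le C\mathcal E$. The spectral theorem now gives $\|u-e^{-sA_i}u\|^2\le C\mathcal E$ for $s\le h$ and $i\ge1$. This proves \eqref{coercive}, and with it the proposition, when $A_0=0$.

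In general, let $G_h^0$ belong to the scheme without $A_0$. Put $g=(1+G^0_h)u$ and $v=(1+H^0)^{-1}g$. The case just treated gives $\|u-v\|\le Ch\|g\|$. Also $\|v-e^{-sA_0}v\|\le h\|A_0v\|\le Ch\|g\|$. Finally,
\[
h\|g\|\le h\|u\|+\sum_{i\ge1}\|u-K_iu\|\le h\|u\|+C\mathcal E^{1/2}.
\]
Hence $\|u-e^{-sA_0}u\|^2\le C(h^2\|u\|^2+\mathcal E)$, which completes the proof of \eqref{coercive}.
\end{proof}

\end{document}
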